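\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\brho}{\bar\rho}
\newcommand{\bphi}{\bar\phi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Incompressible strips]{The width of incompressible strips in magnetic Thomas--Fermi theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimizer of the magnetic Thomas--Fermi functional of a confined two-dimensional electron gas, which is known to be the limit of the many-body ground state density. In 1992 Chklovskii, Shklovskii and Glazman predicted that, in a sample much larger than the Bohr radius, the density is locked at integer fillings on narrow ``incompressible strips'', and they gave a formula for their width. We prove this law for smooth confining potentials of any shape, and show that each strip is displaced by a logarithmic term proportional to its curvature. We also obtain an explicit density profile which holds uniformly in the magnetic field, including when many strips interact, with an error whose exponent is optimal.
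\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
A two-dimensional electron gas consists of charges which move in a plane and repel each other by the three-dimensional Coulomb law. A density $\rho$ on $\R^2$ thus generates the potential
\[
U^\rho(x):=\frac1{2\pi}\int_{\R^2}\frac{\rho(y)}{|x-y|}\,dy,
\]
which satisfies $\Lambda U^\rho=\rho$ for $\Lambda:=(-\Delta)^{1/2}$. When the gas is confined by a potential $V$ and placed in a perpendicular magnetic field, its ground state is described by minimizing the \emph{magnetic Thomas--Fermi functional}
\begin{equation}\label{energy}
\mathcal E_\ell(\rho):=\frac12\int_{\R^2}\rho\,U^\rho+\int_{\R^2}V\rho+\ell\int_{\R^2}j(\rho)
\end{equation}
over probability densities \cite{mceuen,lsy}. Up to a spin factor, $\ell>0$ is the effective Bohr radius divided by the size of the sample. The kinetic energy $j$ is convex and piecewise linear, with one affine piece for each Landau level. Without Zeeman splitting it is the function $j_h$ given by
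\begin{equation}\label{jh}
j_h(0)=0,\qquad j_h'(n)=\big(k+\tfrac12\big)h\quad\text{for }kh<n<(k+1)h,\quad k=0,1,2,\dots
\end{equation}
Here $h$ is the density of a full level, proportional to the field, and $\ell h$ is the cyclotron energy. At zero field, $j(n)=n^2/2$.

Lieb, Solovej and Yngvason \cite{lsy} derived this model from quantum mechanics. They proved that if the number $N$ of electrons tends to infinity, with the confinement and the field proportional to $N$, then the one-body density of the ground state, divided by $N$, converges weakly in $L^1$ to the minimizer of \eqref{energy}. See also \cite[Theorem 3.2]{yng}, and \cite{perice} for a related limit.

The minimizer $\rho$ satisfies the Thomas--Fermi equation
\begin{equation}\label{tf}
\rho\in\beta(\phi)\quad\text{a.e.},\qquad \phi:=c_\ell-V-U^\rho,
\end{equation}
where $c_\ell$ is a constant and $\beta(t)$ is the set of minimizers of $n\mapsto \ell j(n)-tn$ on $[0,\infty)$. The graph $\beta$ is a staircase, so the gas splits into two kinds of regions. In the \emph{compressible} ones a Landau level is partly filled and $\phi$ is constant. In the \emph{incompressible} ones $\phi$ lies in a gap between two levels and $\rho$ is constant.

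Beenakker \cite{been} and Chang \cite{chang} proposed that these regions form alternating strips. Chklovskii, Shklovskii and Glazman \cite{csg} made the picture quantitative for small $\ell$. They argued that an incompressible strip runs along each line where the zero-field density corresponds to an integer filling, and that its width is
\begin{equation}\label{csg}
a=\sqrt{\frac{8\delta}{\pi g}},
\end{equation}
where $\delta$ is the energy gap and $g$ is the slope of the zero-field density. In physical units, for a repulsion $e^2/(\epsilon|x|)$, this reads $a^2=4\epsilon\hbar\omega_c/(\pi^2e^2g)$, up to the convention chosen for the dielectric constant. The formula underlies the electrostatic theory of quantum Hall edge channels, see for instance \cite{lg,sg}. It is obtained by postulating one straight strip on a linear background and solving the resulting electrostatic problem.

To our knowledge \eqref{csg} has never been proved for minimizers of \eqref{energy}, even when $V$ is radial. The strips appear in the numerical computations of \cite{lsy,yng}, but the limit theorems there are in the weak $L^1$ sense and cannot detect them. Near one strip, \eqref{tf} is a double obstacle problem for $\Lambda$ whose obstacles are a distance $\delta$ apart. The closely related two-phase problem was studied by Allen, Lindgren and Petrosyan \cite{alp}, who proved that its two free boundaries do not touch. What is needed here is their exact position as the obstacles merge.

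In this paper we prove \eqref{csg}. We then give the formula which replaces it in weak fields, where the strips are as wide as their spacing and cannot be treated one at a time.

The proofs rest on the maximum principle. To compare two minimizers with different unknown constants $c_\ell$, we use that their difference is neutral, so that its potential decays fast. We then use exact symmetric solutions as barriers. Both devices are adapted from Armstrong and Serfaty \cite{as}, who treat the Laplacian with an entropy in place of $j$. Our barriers are the dipolar strip of \cite{csg}, bent along a curve, and a periodic solution built from the simplest of the comb maps of Marchenko and Ostrovskii \cite{mo}.

\subsection{Assumptions and results}
We always assume that
\begin{gather}
V\in C^\infty(\R^2),\qquad V(x)\to+\infty\ \text{ as }|x|\to\infty,\label{hypV}\\
j:[0,\infty)\to[0,\infty)\ \text{is convex},\qquad j(0)=0,\qquad j(n)/n\to\infty\ \text{ as }n\to\infty.\label{hypj}
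\end{gather}
For $\ell=0$, the functional \eqref{energy} has a unique minimizer $\rho_0$ among probability measures, the equilibrium measure. It has compact support, and for some constant $c_0$,
\begin{equation}\label{frost}
\phi_0:=c_0-V-U^{\rho_0}\le0\quad\text{in }\R^2,\qquad\phi_0=0\quad\text{on the support of }\rho_0,
\end{equation}
see \cite{lsy,ser}. Thus $U^{\rho_0}$ is the solution of $\min(\Lambda U,U-(c_0-V))=0$ which vanishes at infinity. As it is positive, the obstacle $c_0-V$ may be cut off to a smooth compactly supported function. By Caffarelli, Salsa and Silvestre \cite{css}, solutions with such obstacles are of class $C^{1,1/2}$. Hence
\begin{equation}\label{reg}
U^{\rho_0}\in C^{1,1/2}(\R^2),\qquad \rho_0=\Lambda U^{\rho_0}\in C^{0,1/2}(\R^2).
\end{equation}
We call $\Omega:=\{\rho_0>0\}$ the \emph{bulk}. The density $\rho_0$ is smooth in $\Omega$, because $U^{\rho_0}=c_0-V$ there.

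The first theorem concerns one gap of an arbitrary spectrum, so it allows for Zeeman splitting. We fix $n_*>0$ and assume that
\begin{gather}
j\ \text{is affine just left and just right of }n_*,\ \text{with slopes }E_-<E_+,\label{corner}\\
\Gamma:=\{\rho_0=n_*\}\neq\emptyset\quad\text{and}\quad\nabla\rho_0\neq0\ \text{ on }\Gamma.\label{regular}
\end{gather}
By Sard's theorem, \eqref{regular} holds for almost every $n_*<\max\rho_0$. The gap and the corresponding incompressible region are
\[
\delta:=\ell(E_+-E_-),\qquad I:=\{\ell E_-<\phi<\ell E_+\},
\]
and $\rho=n_*$ a.e.\ in $I$. Near $\Gamma$ we set
\begin{equation}\label{notation}
g:=|\nabla\rho_0|,\qquad\nu:=\frac{\nabla\rho_0}{g},\qquad\kappa:=\dv\nu,\qquad
\xi:=\rho_0-n_*+\frac{\delta\kappa}{4\pi}\log\frac1\ell,\qquad\gamma:=\sqrt{\frac{2\delta g}{\pi}}.
\end{equation}
For $b>0$ we write $q_b(s):=\sgn(s)\sqrt{(s^2-b^2)_+}$.

\begin{theo}\label{th1}
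Assume \eqref{hypV}, \eqref{hypj}, \eqref{corner} and \eqref{regular}. There exist $C,\ell_0>0$, depending only on $V$, $j$ and $n_*$, such that the following holds for $\ell\le\ell_0$. We have
\begin{equation}\label{unif}
\|\rho-\rho_0\|_{L^\infty(\R^2)}\le C\ell^{1/3}.
\end{equation}
There are Lipschitz functions $t_-<t_+$ on $\Gamma$ such that
\begin{equation}\label{strip}
I=\big\{y+t\nu(y):\ y\in\Gamma,\ t_-(y)<t<t_+(y)\big\},
\end{equation}
\begin{equation}\label{edges}
\Big|\,t_\pm\mp\sqrt{\frac{2\delta}{\pi g}}+\frac{\delta\kappa}{4\pi g}\log\frac1\ell\,\Big|\le C\ell\quad\text{on }\Gamma.
\end{equation}
Moreover,
\begin{equation}\label{profile}
|\rho-n_*-q_\gamma(\xi)|\le C\ell^{3/4}\quad\text{a.e.\ in }\{|\rho_0-n_*|\le\ell^{1/4}\}.
\end{equation}
\end{theo}

So there is exactly one strip along each component of $\Gamma$, and there are no other incompressible pieces at density $n_*$. The width $t_+-t_-$ is given by \eqref{csg} up to $O(\ell)$, the main term being of order $\ell^{1/2}$. The logarithmic term in \eqref{edges} is invisible for a straight edge. In a circular dot it moves the strip towards the center.

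We now take $j=j_h$ and let $h$ vary freely with $\ell$. The gaps are all equal to $\delta=\ell h$, and the incompressible regions are
\[
I_k:=\{|\phi-k\delta|<\delta/2\},\qquad k\ge1.
\]
We denote by $\brho$ the zero-field density, that is, the minimizer of \eqref{energy} for $j(n)=n^2/2$ and the same $\ell$. We show in Lemma \ref{zerofield} that $\brho=\rho_0+O(\ell)$ in the bulk, together with all derivatives. For a slope $p\ge0$ let
\begin{equation}\label{gammah}
\gamma_h(p):=\frac h\pi\arccos\big(e^{-\pi\ell p/h}\big).
\end{equation}
Let $N_p:\R\to\R$ be the continuous nondecreasing function which equals $kh$ on $[kh-\gamma_h(p),kh+\gamma_h(p)]$ for each $k\in\Z$, and which between these intervals satisfies
\begin{equation}\label{defN}
\cos\frac{\pi N_p(s)}h=e^{\pi\ell p/h}\cos\frac{\pi s}h.
\end{equation}

\begin{theo}\label{th2}
Assume \eqref{hypV}, let $K\subset\Omega$ be compact, and let $j=j_h$ with $0<h\le\max\rho_0$. Write $\bar g:=|\nabla\brho|$. There exist $C,c,\ell_0>0$, depending only on $V$ and $K$, such that for $\ell\le\ell_0$,
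\begin{equation}\label{sandwich}
N_{\bar g}\big(\brho-C\delta^{2/3}\big)\le\rho\le N_{\bar g}\big(\brho+C\delta^{2/3}\big)\quad\text{a.e.\ in }K.
\end{equation}
Suppose in addition that $\nabla\rho_0\ne0$ on $K$. If $y\in K$ and $\brho(y)=kh$, then the segment of length $c$ centered at $y$ and parallel to $\nabla\brho(y)$ meets $I_k$ in a possibly empty interval, whose length $a$ satisfies
\begin{equation}\label{width}
\Big|\,a-\frac{2h}{\pi\bar g(y)}\arccos\big(e^{-\pi\ell\bar g(y)/h}\big)\Big|\le C\delta^{2/3}.
\end{equation}
Furthermore,
\begin{equation}\label{area}
\Big|K\setminus\bigcup_{k\ge1}I_k\Big|\le Ce^{-c\ell/h}.
\end{equation}
\end{theo}

The main term in \eqref{width} is of order $\min(\delta^{1/2},h)$, and it dominates the error as soon as $h\gg\ell^2$. For $h\gg\ell$ it reduces to \eqref{csg}. For $h$ of order $\ell$, the strips cover a fraction $\frac2\pi\arccos(e^{-\pi\ell\bar g/h})$ of the area. For $h\ll\ell$, by \eqref{area}, they cover all but an exponentially small part of it.

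\begin{remark}\label{rem}
Estimate \eqref{sandwich} also holds at the critical points of $\brho$, and its exponent $2/3$ cannot be improved. We prove this in Section \ref{secopt} whenever $\rho_0$ has a nondegenerate global maximum. This is the case for $V=|x|^2$, where $\rho_0$ is a multiple of $\sqrt{(R^2-|x|^2)_+}$, see \cite{lsy}.
\end{remark}

\begin{remark}
By the theorem of \cite{lsy} quoted above, our results describe the quantum ground state density in the iterated limit $N\to\infty$, then $\ell\to0$. They say nothing about strips as narrow as the magnetic length, for which \eqref{energy} is no longer the right model.
\end{remark}

Section \ref{sec2} contains the Thomas--Fermi equation and the maximum principle. In Section \ref{sec3} we prove a global and a local comparison principle and deduce \eqref{unif}. Section \ref{sec4} shows that $\phi$ is monotone across the strips, which is what makes their edges Lipschitz curves. The two exact profiles are computed in Section \ref{sec5}. They serve as barriers in Sections \ref{sec6} and \ref{sec7}, where Theorems \ref{th1} and \ref{th2} are proved.

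\section{Existence of the minimizer and first properties}\label{sec2}

The letters $C$ and $c$ stand for positive constants which never depend on $\ell$ or $h$. By \eqref{hypj}, each $\beta(t)$ is a nonempty compact interval, $\beta(t)=\{0\}$ for $t<0$, and
\begin{equation}\label{mono}
t<t'\quad\Longrightarrow\quad\max\beta(t)\le\min\beta(t').
\end{equation}
The next lemma is in \cite{lsy} for the Landau spectrum. We give the short argument for general $j$.

\begin{lem}\label{exist}
The functional $\mathcal E_\ell$ has a unique minimizer $\rho$. It is bounded, has compact support, and satisfies \eqref{tf} for a unique constant $c_\ell$. The function $\phi$ is continuous.
\end{lem}

\begin{proof}
Minimizing sequences are tight by \eqref{hypV} and equi-integrable by \eqref{hypj}, hence weakly precompact in $L^1$. The functional is lower semicontinuous and strictly convex. This gives existence and uniqueness.

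Let $\mathcal V:=V+U^\rho$. Since $\mathcal V\ge V$, the endpoints of $\beta(t-\mathcal V)$ are bounded functions with compact support, for each $t\in\R$. Their integrals increase from $0$ to $\infty$ with $t$, and are the left and right limits of one monotone function. So there are a constant $c_\ell$ and a probability density $\rho'$ with $\rho'\in\beta(c_\ell-\mathcal V)$ a.e. Comparing $\rho$ with $(1-s)\rho+s\rho'$ as $s\to0$, and using the convexity of $j$, we get
\[
\int_{\R^2}\big(\ell j(\rho)-(c_\ell-\mathcal V)\rho\big)\le\int_{\R^2}\big(\ell j(\rho')-(c_\ell-\mathcal V)\rho'\big).
\]
The integrand on the right is pointwise minimal, hence so is the one on the left. This is \eqref{tf}. It follows that $\rho$ is bounded with compact support, and that $\phi$ is continuous.

If $c_\ell+s$ also worked for some $s>0$, then $\rho$ would be both zero and positive on the nonempty open set $\{\phi<\ell j'(0+)<\phi+s\}$.
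\end{proof}

As $\rho$ is merely bounded, we use a weak notion of $\Lambda$. Let $P_t$ be convolution with the Poisson kernel $\frac t{2\pi}(|x|^2+t^2)^{-3/2}$. We denote by $\D$ the space of bounded continuous functions $u$ for which there is $\Lambda u\in L^\infty(\R^2)$ such that, for all $t>0$,
\begin{equation}\label{defD}
\Lambda_tu(x):=\frac1{2\pi}\int_{\R^2}\frac{u(x)-u(x+y)}{(|y|^2+t^2)^{3/2}}\,dy=\frac{u(x)-P_tu(x)}{t}=\frac1t\int_0^tP_s(\Lambda u)(x)\,ds.
\end{equation}
This space contains $U^\mu$ for every bounded compactly supported $\mu$, and $\Lambda U^\mu=\mu$. It also contains the bounded functions $f$ with $\alpha$-H\"older gradient, $0<\alpha\le1$. For these, $\Lambda f$ is the usual principal value integral, and splitting it at $|y|=r$ gives
\begin{equation}\label{interp}
\|\Lambda f\|_{L^\infty}\le C\big(r^{-1}\|f\|_{L^\infty}+r^\alpha[\nabla f]_{C^{0,\alpha}}\big)\qquad\text{for all }r>0.
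\end{equation}
The last expression in \eqref{defD} shows that $\Lambda_tu\to\Lambda u$ a.e.\ as $t\to0$, and that
\begin{equation}\label{limsup}
\Lambda u\le m\ \text{ a.e.\ near }x\quad\Longrightarrow\quad\limsup_{t\to0}\Lambda_tu(x)\le m.
\end{equation}

\begin{lem}\label{mp}
Suppose that $u\in\D$ attains its supremum $M$. Then $\Lambda u\ge0$ a.e.\ in $\{u=M\}$. If $\Lambda u\le0$ a.e.\ near some point of $\{u=M\}$, then $u$ is constant.
\end{lem}

\begin{proof}
At a maximum point, $\Lambda_tu$ is nonnegative and increases as $t$ decreases. It is positive unless $u$ is constant. We conclude by the two facts just stated.
\end{proof}

\section{The comparison principles and uniform bounds}\label{sec3}

\subsection{Two preliminary lemmas}
The first lemma is the analogue for $\Lambda$ of an argument in \cite[Section 3]{as}. It needs no information on the value of $u$ at infinity.

\begin{lem}\label{global}
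Let $\rho_1,\rho_2$ be bounded probability densities with compact support, let $u+U^{\rho_1-\rho_2}$ be constant, and let $m\in\R$. If $\rho_1\ge\rho_2$ a.e.\ in $\{u>m\}$, then either $u\le m$ in $\R^2$, or $\rho_1=\rho_2$ and $u$ is constant. The same holds with all three inequalities reversed.
\end{lem}

\begin{proof}
Suppose $\mu:=\rho_1-\rho_2\ne0$. Since $\int\mu=0$,
\[
P_tU^\mu(0)=\frac1{2\pi}\int_{\R^2}\frac{\mu(y)}{\sqrt{|y|^2+t^2}}\,dy=O(t^{-3})\quad\text{as }t\to\infty.
\]
A nonzero function $f$ of one sign has $|P_tf(0)|\ge ct^{-2}$ for large $t$, so $U^\mu$ takes both signs. As it vanishes at infinity, $u$ attains its supremum. If this exceeded $m$, we would have $\Lambda u=-\mu\le0$ near a maximum point, and $u$ would be constant by Lemma \ref{mp}, a contradiction. For the last assertion, exchange $\rho_1$ and $\rho_2$.
\end{proof}

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$, and let $C_0:=\|\Lambda\chi\|_{L^\infty}$. Given a center $x_0$, we write $\chi_r(x):=\chi((x-x_0)/r)$. The second lemma controls the density as well as the potential.

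\begin{lem}\label{local}
Let $n,\psi$ be functions on $B:=B_r(x_0)$ with $n\in\beta(\psi)$. Let $u\in\D$ satisfy $u=\phi-\psi$ in $B$, and let $M\ge0$. If
\[
u\le M\ \text{ in }\R^2\qquad\text{and}\qquad\Lambda u\le n-\rho-C_0M/r\ \text{ a.e.\ in }B,
\]
then $\phi\le\psi$ everywhere and $\rho\le n$ a.e.\ in $B_{r/2}(x_0)$. Likewise, if $u\ge-M$ in $\R^2$ and $\Lambda u\ge n-\rho+C_0M/r$ a.e.\ in $B$, then $\phi\ge\psi$ and $\rho\ge n$ in $B_{r/2}(x_0)$.
\end{lem}

\begin{proof}
The function $z:=u-M(1-\chi_r)$ is nonpositive outside $B$, and $\Lambda z\le n-\rho$ a.e.\ in $B$. Where $z>0$ we have $\phi>\psi$, hence $\rho\ge n$ by \eqref{mono}, hence $\Lambda z\le0$. A positive maximum of $z$ would therefore contradict Lemma \ref{mp}. So $z\le0$ in $\R^2$.

In $B_{r/2}(x_0)$ we have $z=\phi-\psi$. At almost every point of this ball where $z<0$, we get $\rho\le n$ from \eqref{mono}. At almost every point where $z=0$, Lemma \ref{mp} gives $0\le\Lambda z\le n-\rho$. The second statement is symmetric.
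\end{proof}

\subsection{Comparison with the equilibrium measure}
Let $j'_+$ be the right derivative of $j$, and set
\[
v:=\phi-\phi_0,\qquad E^*:=j'_+(\max\rho_0).
\]
Then $v\in\D$, $\Lambda v=\rho_0-\rho$, and $v=\phi$ in $\Omega$. In the setting of Theorem \ref{th2}, $E^*\le2\max\rho_0$.

\begin{prop}\label{propunif}
We have $0\le v\le\ell E^*$ in $\R^2$. If $\ell\le1$, the support of $\rho$ lies in a ball $B_C$, and
\[
\|\rho-\rho_0\|_{L^\infty(\R^2)}+\|\nabla v\|_{L^2(\R^2)}\le C\ell^{1/3},
\]
where $C$ depends only on $V$ and on an upper bound for $E^*$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $M:=\ell E^*$. In $\{v>M\}\cap\Omega$ we have $\phi>M$, hence $\rho>\max\rho_0$. Outside $\Omega$ we have $\rho\ge0=\rho_0$. Lemma \ref{global} gives $v\le M$, since the strict inequality in $\Omega$ rules out $v$ being a constant larger than $M$. In $\{v<0\}$ we have $\phi<0$, hence $\rho=0\le\rho_0$, and in the same way $v\ge0$.

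It follows that $\rho=\rho_0=0$ in $\{\phi_0<-M\}$. The complement of this set lies in a fixed ball.

\emph{Step 2.} Let $\phi_0(x_0)\ge-M$ and $r:=\ell^{2/3}$. By \eqref{reg} and $\phi_0\le0$, Taylor's formula at $x_0$ gives $|\nabla\phi_0(x_0)|\le Cr^{1/2}$. Hence $|\phi_0|\le Cr^{3/2}$ and $|\nabla\phi_0|\le Cr^{1/2}$ in $B_{2r}(x_0)$. By \eqref{interp}, the function $f:=\chi_{2r}\phi_0$ satisfies
\[
-C\ell\le f\le0,\qquad|\Lambda f|\le C\ell^{1/3}.
\]
Take the constants $n:=\rho_0(x_0)+A\ell^{1/3}$ and $\psi:=\ell j'_+(n)\ge0$, and let $u:=v+f-\psi$. Then $u\le M$ in $\R^2$, and in $B_r(x_0)$,
\[
u=\phi-\psi,\qquad\Lambda u\le\rho_0(x_0)-\rho+C\ell^{1/3}.
\]
Since $M/r\le C\ell^{1/3}$, Lemma \ref{local} applies if $A$ is a large constant, and $\rho\le n$ in $B_{r/2}(x_0)$.

For the lower bound take $n:=\rho_0(x_0)-A\ell^{1/3}$, which we may suppose positive. Now $\psi=\ell j'_+(n)\le M$, so $u\ge-C\ell$, and the second half of Lemma \ref{local} gives $\rho\ge n$ in $B_{r/2}(x_0)$. With \eqref{reg}, this proves the $L^\infty$ bound. Finally, $\|\nabla v\|_{L^2}=\|\rho-\rho_0\|_{L^2}$ by Plancherel's theorem.
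\end{proof}

\section{Monotonicity across the strips}\label{sec4}

Monotonicity in a cone of directions is the classical route to Lipschitz free boundaries \cite{caf}. We obtain it from the $L^2$ bound on $\nabla v$, using a barrier which blows up at the boundary of a ball, as in \cite{cs}.

\begin{prop}\label{cone}
Let $K\subset\Omega$ be compact, with $\nabla\rho_0\neq0$ on $K$. There exist $R,\ell_0>0$, depending only on $V$, $K$ and an upper bound for $E^*$, with the following property. If $\ell\le\ell_0$, $x_0\in K$, and the unit vector $e$ makes an angle at most $\pi/4$ with $\nabla\rho_0(x_0)$, then $\phi$ is nondecreasing in the direction $e$ in $B_{R/2}(x_0)$.
\end{prop}

\begin{proof}
Choose $R,\lambda>0$ such that $B_{2R}(x_0)\subset\Omega$ and $e\cdot\nabla\rho_0\ge\lambda$ in this ball, for all such $x_0$ and $e$. For $0<\tau<R$ let
\[
D(x):=\frac{v(x-\tau e)-v(x)}\tau.
\]
By Proposition \ref{propunif}, $\|D\|_{L^2}\le m:=C\ell^{1/3}$. If $x\in B_R(x_0)$ and $D(x)>0$, then $\phi(x-\tau e)>\phi(x)$, so $\rho(x-\tau e)\ge\rho(x)$ by \eqref{mono}. Since $\Lambda v=\rho_0-\rho$, we get
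\begin{equation}\label{subD}
\Lambda D\le-\lambda\quad\text{a.e.\ in }B_R(x_0)\cap\{D>0\}.
\end{equation}

Let $d(x):=R-|x-x_0|$. Take $\omega\ge0$ in $C^2(B_R(x_0))$ which vanishes in $B_{R/2}(x_0)$, equals $1/d$ where $d\le R/4$, and satisfies $|\nabla^2\omega|\le Cd^{-3}$. Let $\theta\in(0,1/2]$ be a constant to be chosen.

Suppose that $D>0$ somewhere in $B_{R/2}(x_0)$. Then $D-\theta^{-3}m\,\omega$ has a positive maximum at some $x_1\in B_R(x_0)$. Write $d=d(x_1)$ and $r:=\theta d$. For $|y|<r$,
\[
2D(x_1)-D(x_1+y)-D(x_1-y)\ge-C\theta^{-3}m\,d^{-3}|y|^2.
\]
We use this in the part $|y|<r$ of the integral \eqref{defD}, and the Cauchy--Schwarz inequality in the part $|y|>r$. By \eqref{limsup} and \eqref{subD},
\[
-\lambda\ge\limsup_{t\to0}\Lambda_tD(x_1)\ge\frac{D(x_1)}r-\frac{Cm\,r}{\theta^3d^3}-\frac{Cm}{r^2}\ge\frac{D(x_1)}{\theta d}-\frac{C_1m}{\theta^2d^2},
\]
where $C_1$ does not depend on $\theta$. Choose $\theta$ with $C_1\theta^2\le1$. If $d\le R/4$, then $D(x_1)\ge\theta^{-3}m/d$ and the right side is nonnegative, which is absurd. If $d>R/4$, we get $\lambda\le16C_1m/(\theta R)^2$, which is false for small $\ell$. Hence $D\le0$ in $B_{R/2}(x_0)$.
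\end{proof}

\section{Study of the one-dimensional case}\label{sec5}

Let $F$ be bounded and holomorphic in the upper half-plane, continuous up to $\R$, and tending to $0$ as $\Im z\to\infty$. Suppose that $W:\R\to\R$ is bounded and $W'=\Re F$. Its bounded harmonic extension $\widetilde W(s,t)$ satisfies $\partial_s\widetilde W-i\partial_t\widetilde W=F$, because both sides are holomorphic, have the same real part, and vanish as $t\to\infty$. If $L$ is an affine function on $\R^2$, then $P_t(W\circ L)=\widetilde W(L,|\nabla L|t)$. Therefore $W\circ L\in\D$ and
\begin{equation}\label{oneD}
\Lambda(W\circ L)=|\nabla L|\,(\Im F)\circ L.
\end{equation}

The first profile is the one found in \cite{csg}. For $\ep>0$ let
\[
\Psi_\ep(s):=\int_{-\infty}^s\sqrt{(\ep^2-t^2)_+}\,dt.
\]
This function vanishes for $s\le-\ep$, increases strictly on $[-\ep,\ep]$, and equals $\pi\ep^2/2$ for $s\ge\ep$. Taking $F(z)=i(z-\sqrt{z^2-\ep^2})$ in \eqref{oneD}, we find
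\begin{equation}\label{single}
\Lambda(\Psi_\ep\circ L)=|\nabla L|\,\big(L-q_\ep(L)\big).
\end{equation}
We will use that $|s-q_\ep(s)|\le\ep$.

The second profile solves \eqref{tf} for $j=j_h$ on a linear background, with all the strips present.

\begin{lem}\label{periodic}
Let $j=j_h$, $\delta=\ell h$ and $p>0$. There is a function $W_p$ with $|W_p|\le\delta/2$ such that
\begin{equation}\label{eqW}
\Lambda(W_p\circ L)=L-N_p\circ L\qquad\text{for every affine $L$ with }|\nabla L|=p.
\end{equation}
The function $\Phi_p(s):=\ell s+W_p(s)$ increases strictly from $(k-\frac12)\delta$ to $(k+\frac12)\delta$ on each interval $[kh-\gamma_h(p),kh+\gamma_h(p)]$, and is constant between these intervals. In particular,
\begin{equation}\label{graph}
N_p(s)\in\beta(\Phi_p(s))\qquad\text{for }s\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $b:=\pi\ell p/h$ and $\alpha:=\arccos(e^{-b})\in(0,\pi/2)$. For $|Z|\le1$ set
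\[
H(Z):=\frac12\Big(1+Z+\sqrt{1-e^{2i\alpha}Z}\,\sqrt{1-e^{-2i\alpha}Z}\Big),
\]
with principal square roots. The product of the two roots has nonnegative real part, and equals $2\cos\alpha$ at $Z=-1$. So $\Re H>0$ on the closed disc, and $H(0)=1$. Consequently
\[
G(\zeta):=\log H(e^{2i\zeta})
\]
is bounded and holomorphic in the upper half-plane, continuous up to $\R$, and vanishes as $\Im\zeta\to\infty$. On $\R$ it is $\pi$-periodic with mean zero, and $G(-\zeta)=\overline{G(\zeta)}$.

For real $\zeta$ and $Z=e^{2i\zeta}$, the square of the product of the roots is $4e^{2i\zeta}(\cos^2\zeta-\cos^2\alpha)$. The sign of its real part then determines the product, and we find
\[
e^{-i\zeta}H(e^{2i\zeta})=
\begin{cases}
\cos\zeta+\sqrt{\cos^2\zeta-\cos^2\alpha}&\text{if }0\le\zeta\le\alpha,\\
\cos\zeta-i\sqrt{\cos^2\alpha-\cos^2\zeta}&\text{if }\alpha\le\zeta\le\pi/2.
\end{cases}
\]
In other words,
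\[
b+G(\zeta)=
\begin{cases}
\arcosh(e^b\cos\zeta)+i\zeta&\text{if }0\le\zeta\le\alpha,\\
i\big(\zeta-\arccos(e^b\cos\zeta)\big)&\text{if }\alpha\le\zeta\le\pi/2.
\end{cases}
\]

Let $F(z):=\frac h{\pi p}G(\pi z/h)$ and $W_p(s):=\int_0^s\Re F$. By the last formula and symmetry, $p\,\Im F(s)=s-N_p(s)$ for all real $s$. Moreover $\Phi_p'=\ell+\Re F$ is positive where $|s-kh|<\gamma_h(p)$ for some $k$, and zero elsewhere. The function $W_p$ is odd and $h$-periodic, so it vanishes at all multiples of $h/2$. This identifies the constant values of $\Phi_p$, and gives $|W_p|\le\delta/2$ since $\Phi_p$ is monotone. Finally, \eqref{eqW} is \eqref{oneD}, and \eqref{graph} follows from \eqref{jh}.
\end{proof}

\section{Curved barriers and the width of a strip}\label{sec6}

\subsection{Bending the profile}
We first compute what happens to \eqref{single} when $L$ is not affine.

\begin{lem}\label{bend}
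Let $\sigma\in C^3(\R^2)$, let $0<\ep<1/2$ and $\delta:=\pi\ep^2/2$. At any point where $\nabla\sigma\ne0$,
\[
\Lambda(\Psi_\ep\circ\sigma)=|\nabla\sigma|\big(\sigma-q_\ep(\sigma)\big)-\frac{\delta\kappa_\sigma}{2\pi}\log\frac1\ep+O\big(\ep^2+\ep|\sigma|\big),\qquad\kappa_\sigma:=\dv\frac{\nabla\sigma}{|\nabla\sigma|}.
\]
The implied constant depends only on $\|\sigma\|_{C^3(\R^2)}$, assumed finite, and on a lower bound for $|\nabla\sigma|$ at that point.
\end{lem}

\begin{proof}
Take the point to be $0$, with $\nabla\sigma(0)=(p,0)$ and $p>0$, so that $\kappa_\sigma=\partial_{22}\sigma(0)/p$. For $\theta\in[0,1]$ set
\[
s:=\sigma(0),\qquad m:=\ep+|s|,\qquad S(y):=\sigma(y)-s-py_1,\qquad\sigma_\theta(y):=s+py_1+\theta S(y).
\]
Fix $r>0$ such that $\partial_1\sigma_\theta\ge p/2$ in $[-r,r]^2$. We subtract \eqref{single}, written for the affine function $\sigma_0$. As $0\le\Psi_\ep\le\delta$, this gives
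\[
\Lambda(\Psi_\ep\circ\sigma)(0)-p\big(s-q_\ep(s)\big)=-\frac1{2\pi}\int_0^1J_\theta\,d\theta+O(\ep^2),
\qquad J_\theta:=\int_{[-r,r]^2}\Psi_\ep'(\sigma_\theta(y))\frac{S(y)}{|y|^3}\,dy.
\]
We must show that $J_\theta=\delta\kappa_\sigma\log\frac1\ep+O(\ep m)$.

The integrand is $O(\ep/|y|)$. It vanishes unless $|\sigma_\theta(y)|\le\ep$, which forces
\begin{equation}\label{supp}
|y_1|\le C(m+y_2^2).
\end{equation}
Fix $r'\in(0,r)$ so small that $\pm\sigma_\theta(\pm r,y_2)>\ep$ whenever $m\le r'$ and $|y_2|\le r'$. If $m>r'$, both $J_\theta$ and $\delta\log\frac1\ep$ are $O(\ep)=O(\ep m)$, and we are done. Suppose $m\le r'$.

By \eqref{supp}, the region $|y_2|\le m$ contributes $O(\ep m)$. The region $|y_2|\ge r'$ contributes $O(\ep^2)$, because $\int\Psi_\ep'(\sigma_\theta)\,dy_1\le2\delta/p$. For $m\le|y_2|\le r'$, \eqref{supp} gives $|y_1|\le C|y_2|$ on the support of the integrand. There, by Taylor's formula and \eqref{supp},
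\[
\frac{S(y)}{|y|^3}=\frac{\partial_{22}\sigma(0)}{2|y_2|}+O\Big(1+\frac m{y_2^2}\Big),\qquad\partial_1\sigma_\theta=p+O(|y_2|).
\]
By the choice of $r'$, the function $\sigma_\theta$ runs through all of $[-\ep,\ep]$ on each such horizontal line, so
\[
\int_{-r}^r\Psi_\ep'(\sigma_\theta)\,dy_1=\frac\delta p\big(1+O(|y_2|)\big).
\]
Integrating in $y_2$, we find that this last region contributes $\delta\kappa_\sigma\log\frac1m+O(\ep^2)$. Since $0\le\log(m/\ep)\le m/\ep$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Estimate \eqref{unif} is contained in Proposition \ref{propunif}. Let $\ep:=\sqrt{2\delta/\pi}$, which is of order $\ell^{1/2}$, so that $\gamma=\ep\sqrt g$. We write $\Gamma_R$ for the set of points at distance less than $R$ from $\Gamma$. Fix $R>0$ so small that $\Gamma_{2R}$ is a tubular neighborhood, compactly contained in $\Omega$, on which $g\ge c$.

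\smallskip
\emph{Step 1. The barrier.} Let $A>0$ be a constant to be chosen. Using a fixed cutoff, we take a smooth function $\sigma$ with compact support such that
\[
\sigma=\frac{\xi+A\ell}{\sqrt g}\quad\text{in }\Gamma_R,
\qquad\text{and we set}\qquad\psi:=\ell E_-+\Psi_\ep\circ\sigma.
\]
Below, $\ell$ is small depending on $A$, and the implied constants do not depend on $A$. The norm $\|\sigma\|_{C^3}$ is bounded. In $\Gamma_R$ we have $\nabla\sigma=g^{-1/2}\nabla\xi-\frac12\sigma\nabla g/g$, and $\xi-(\rho_0-n_*)$ is $O(\ell\log\frac1\ell)$ in $C^3$. After decreasing $R$, we thus have $|\nabla\sigma|\ge c$ and
\[
\big||\nabla\sigma|-\sqrt g\big|+|\kappa_\sigma-\kappa|\le C\big(|\sigma|+\ell\log\tfrac1\ell\big)\quad\text{in }\Gamma_R.
\]
For the curvature we used that $\kappa_\sigma=\partial_{\tau\tau}\sigma/|\nabla\sigma|$, where $\tau$ is a unit vector orthogonal to $\nabla\sigma$, and that $\tau\cdot\nabla\xi=O(|\sigma|)$.

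Write $q:=q_\ep(\sigma)$, so that $|\sigma-q|\le\ep$. Since $\log\frac1\ep=\frac12\log\frac1\ell+O(1)$, Lemma \ref{bend} gives, in $\Gamma_R$,
\[
\Lambda\psi=\sqrt g\,(\sigma-q)-\frac{\delta\kappa}{4\pi}\log\frac1\ell+O\big(\ell+\ell^{1/2}|q|\big)
=\rho_0-n_*+A\ell-\sqrt g\,q+O\big(\ell+\ell^{1/2}|q|\big).
\]
Hence, for some constant $C_1$, the function $u:=v-\psi$ satisfies
\begin{equation}\label{super}
\Lambda u\le n-\rho-(A-C_1)\ell\quad\text{a.e.\ in }\Gamma_R,\qquad n:=n_*+\sqrt g\,q+C_1\ell^{1/2}|q|.
\end{equation}

\smallskip
\emph{Step 2. Comparison.} For small $\ell$, the difference $n-n_*$ has the sign of $q$. If $R$ is small, $n$ stays within the two affine pieces in \eqref{corner}. We have $\psi=\ell E_-$ where $q<0$, $\psi=\ell E_+$ where $q>0$, and $\ell E_-\le\psi\le\ell E_+$ everywhere. Therefore $n\in\beta(\psi)$ in $\Gamma_R$. Moreover $u=\phi-\psi$ in $\Gamma_R$, and $|u|\le C\ell$ in $\R^2$ by Proposition \ref{propunif}.

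By \eqref{super}, if $A$ is large enough we may apply Lemma \ref{local} in $B_R(x_0)$ for every $x_0\in\Gamma$. The same argument works with $-A$ and $-C_1$ in place of $A$ and $C_1$. Noting that $\sqrt g\,q_\ep(s/\sqrt g)=q_\gamma(s)$, we obtain in $\Gamma_{R/2}$
\begin{equation}\label{phisand}
\Psi_\ep\Big(\frac{\xi-A\ell}{\sqrt g}\Big)\le\phi-\ell E_-\le\Psi_\ep\Big(\frac{\xi+A\ell}{\sqrt g}\Big),
\end{equation}
\begin{equation}\label{rhosand}
q_\gamma(\xi-A\ell)-C\ell^{1/2}|q_\gamma(\xi-A\ell)|\le\rho-n_*\le q_\gamma(\xi+A\ell)+C\ell^{1/2}|q_\gamma(\xi+A\ell)|.
\end{equation}
The set $\{|\rho_0-n_*|\le\ell^{1/4}\}$ lies in $\Gamma_{R/2}$ for small $\ell$. Since
\[
|q_\gamma(s\pm A\ell)-q_\gamma(s)|\le\sqrt{2\gamma A\ell+A^2\ell^2}\le C\ell^{3/4},
\]
estimate \eqref{profile} follows from \eqref{rhosand}.

\smallskip
\emph{Step 3. The edges.} The set $I$ is open and $\rho=n_*$ a.e.\ in it. By \eqref{unif}, $|\rho_0-n_*|\le C\ell^{1/3}$ in $I$, so $I\subset\Gamma_{R/2}$. Then \eqref{phisand} shows that
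\begin{equation}\label{incl}
\Gamma_{R/2}\cap\{|\xi|<\gamma-A\ell\}\subset I\subset\Gamma_{R/2}\cap\{|\xi|<\gamma+A\ell\}.
\end{equation}
In particular $I\subset\Gamma_{C\sqrt\ell}$. By Proposition \ref{cone}, $t\mapsto\phi(y+t\nu(y))$ is nondecreasing near $t=0$ for each $y\in\Gamma$, on an interval independent of $\ell$. This gives \eqref{strip}. For $|t|\le C\sqrt\ell$,
\[
\xi(y+t\nu(y))=g(y)t+\frac{\delta\kappa(y)}{4\pi}\log\frac1\ell+O(\ell),\qquad\gamma(y+t\nu(y))=\gamma(y)+O(\ell),
\]
and so \eqref{incl} yields \eqref{edges}.

Finally, let $y,y'\in\Gamma$ be close and let $|t|\le C\sqrt\ell$. The vector from $y+t\nu(y)$ to $y'+(t+10|y-y'|)\nu(y')$ makes an angle less than $\pi/4$ with $\nu(y)$. By Proposition \ref{cone}, $\phi$ is at least as large at the second point as at the first. Hence $t_\pm(y')\le t_\pm(y)+10|y-y'|$, and $t_\pm$ are Lipschitz.
\qed

\section{Estimates uniform in the magnetic field}\label{sec7}

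From now on $j=j_h$ and $\delta=\ell h$. When there are many levels, $\ell$ is much larger than $\delta$ and the bound $v=O(\ell)$ is too weak. We compare instead with the zero-field minimizer, whose equation \eqref{tf} reads $\brho=\bphi_+/\ell$.

\subsection{The zero-field density}

\begin{lem}\label{zerofield}
We have $\bphi=\ell\brho$ in $\Omega$. For each compact $K\subset\Omega$ and each $m$, there is $C$ such that $\|\brho-\rho_0\|_{C^m(K)}\le C\ell$. Moreover,
\begin{equation}\label{half}
|\phi-\bphi|\le\frac\delta2\quad\text{and}\quad|\rho-\brho|\le h\qquad\text{in }\R^2.
\end{equation}
\end{lem}

\begin{proof}
Let $u:=(\bphi-\phi_0)/\ell$. By Proposition \ref{propunif} for $j(n)=n^2/2$, we have $0\le u\le\max\rho_0$. Hence $0\le\brho\le u$ everywhere, and $\brho=u=\bphi/\ell$ in $\Omega$. The function
\[
f:=u+\ell\Lambda u=u+\rho_0-\brho
\]
is therefore bounded independently of $\ell$, and equals $\rho_0$ in $\Omega$. Integrating \eqref{defD} against $te^{-t/\ell}\,dt$, we get
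\[
u=\int_0^\infty e^{-s}P_{\ell s}f\,ds.
\]
Write $f=f_1+f_2$, where $f_1\in C_c^\infty(\Omega)$ is a fixed function equal to $\rho_0$ near $K$. Then $\|P_tf_1-f_1\|_{C^m}\le Ct$ by \eqref{defD}. Since $f_2$ is bounded and vanishes near $K$, differentiating the Poisson kernel gives $\|P_tf_2\|_{C^m(K)}\le Ct$. This proves the $C^m$ estimate.

By \eqref{jh} and \eqref{tf},
\begin{equation}\label{stair}
(\phi-\delta/2)_+\le\ell\rho\le(\phi+\delta/2)_+\quad\text{a.e.}
\end{equation}
Thus $\rho\ge\brho$ where $\phi-\bphi>\delta/2$, and $\rho\le\brho$ where $\phi-\bphi<-\delta/2$. Both inequalities are strict wherever $\brho>0$. Lemma \ref{global} gives the first bound in \eqref{half}, and the second follows from it and \eqref{stair}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Let
\[
w:=\phi-\bphi,\qquad r:=\delta^{1/3},\qquad\eta:=Ar^2,
\]
where $A\ge2$ is to be chosen. Then $\Lambda w=\brho-\rho$. For small $\ell$, by Lemma \ref{zerofield}, $\brho$ is bounded in $C^2$ and bounded below on a fixed neighborhood of $K$.

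\smallskip
\emph{Step 1. The barrier.} Let $x_0\in K$. Let $L$ be an affine function with
\[
L(x_0)=\brho(x_0),\qquad|\nabla L-\nabla\brho(x_0)|\le r,\qquad p:=|\nabla L|>0.
\]
We claim that, if $A$ is large,
\begin{equation}\label{claim}
\Phi_p(\brho-\eta)\le\phi\le\Phi_p(\brho+\eta),\qquad N_p(\brho-\eta)\le\rho\le N_p(\brho+\eta)\qquad\text{at }x_0,
\end{equation}
where for the second part $x_0$ is assumed to be a Lebesgue point of $\rho$.

If $\ell>r$, then $h<r^2$, so $\eta\ge2h$. The claim then follows from \eqref{half}, since $|\Phi_p(s)-\ell s|\le\delta/2$ and $|N_p(s)-s|\le h/2$.

Suppose $\ell\le r$. The function $f:=\chi_{2r}(L-\brho)$ satisfies $|f|\le Cr^2$ and $|\nabla^2f|\le C$, hence $|\Lambda f|\le Cr$ by \eqref{interp}. Set
\[
u:=w-W_p\circ(L+\eta)-\ell\eta-\ell f,\qquad\psi:=\Phi_p\circ(L+\eta),\qquad n:=N_p\circ(L+\eta).
\]
In $B_r(x_0)$ we have $u=\phi-\psi$, because $\bphi=\ell\brho$ there. We also have $n\in\beta(\psi)$ there by \eqref{graph}, because $L\pm\eta>0$ for small $\ell$. By \eqref{half} and Lemma \ref{periodic}, $u\le\delta$ in $\R^2$ if $A$ is large. By \eqref{eqW},
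\[
\Lambda u=\brho-\rho-(L+\eta)+n-\ell\Lambda f\le n-\rho-(A-C)r^2\quad\text{a.e.\ in }B_r(x_0).
\]
Since $\delta/r=r^2$, Lemma \ref{local} applies for large $A$. It gives $\phi\le\psi$ and $\rho\le n$ near $x_0$, hence the upper bounds in \eqref{claim}. The lower bounds are obtained with $-\eta$ in place of $\eta$.

We now take $\nabla L=\nabla\brho(x_0)$ if this vector is nonzero, and let $p\to0$ otherwise. As $N_p(s)$ is continuous in $p\ge0$, this proves \eqref{sandwich}.

\smallskip
\emph{Step 2. The width.} Suppose that $\nabla\rho_0\ne0$ on $K$. We apply Step 1 on a compact neighborhood of $K$ on which $\bar g\ge c$. There, \eqref{claim} and Lemma \ref{periodic} give
\begin{equation}\label{inclk}
\{|\brho-kh|<\gamma_h(\bar g)-\eta\}\subset I_k\subset\{|\brho-kh|<\gamma_h(\bar g)+\eta\}.
\end{equation}
The derivative of $b\mapsto\arccos(e^{-b})$ is $(e^{2b}-1)^{-1/2}$, which is decreasing and at most $(2b)^{-1/2}$. So $\gamma_h$ is increasing and concave, vanishes at $0$, and satisfies
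\begin{equation}\label{gammabound}
\gamma_h(p)\le\sqrt{2\delta p/\pi}.
\end{equation}
Along the segment $x=y+t\nabla\brho(y)/\bar g(y)$ we therefore have
\[
\brho(x)-kh=\bar g(y)t+O(t^2),\qquad\gamma_h(\bar g(x))=\gamma_h(\bar g(y))\big(1+O(|t|)\big).
\]
If the segment is short, \eqref{inclk} and \eqref{gammabound} show that its points in $I_k$ have $|t|\le C\delta^{1/2}$. In that range both error terms are $O(\delta)$. These points form an interval by Proposition \ref{cone}, since $\nabla\brho(y)$ is close to $\nabla\rho_0(y)$. Now \eqref{width} follows from \eqref{inclk}.

\smallskip
\emph{Step 3. The compressible area.} By Proposition \ref{propunif}, $\rho>0$ a.e.\ near $K$, so $\phi\ge\delta/2$ in $K$. On $X:=K\setminus\bigcup_{k\ge1}I_k$, the function $\phi$ thus takes only the values $(k+\frac12)\delta$. Hence $\nabla\phi=0$ and $|\nabla w|=\ell\bar g\ge c\ell$ a.e.\ in $X$.

Up to sign, $\nabla w$ is the Riesz transform of $\rho-\brho$. This function is bounded by $h$ and supported in a fixed ball. The Riesz transforms have norm at most $Cs$ on $L^s$ for $s\ge2$, see \cite[Chapter II]{stein}. By Chebyshev's inequality,
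\[
|X|\le(C_2\,s\,h/\ell)^s\qquad\text{for all }s\ge2,
\]
with a constant $C_2$. Choosing $s=\ell/(eC_2h)$ gives \eqref{area}. If this $s$ is less than $2$, then \eqref{area} is trivial.
\qed

\subsection{Optimality of the exponent}\label{secopt}
We prove the assertion of Remark \ref{rem}. Let $x_0$ be a nondegenerate global maximum of $\rho_0$, and let $K$ be a closed ball around it in $\Omega$. Set
\[
r:=\ell^{1/3},\qquad h:=\rho_0(x_0)-c_1r^2,\qquad y:=\frac{x-x_0}r,\qquad\psi(x):=\frac\delta2\Big(1+\frac1{\sqrt{1+|y|^2}}\Big).
\]
Then $h\in\beta(\psi)$, because $\delta/2<\psi\le\delta$. The harmonic extension of $(1+|y|^2)^{-1/2}$ is $((1+t)^2+|y|^2)^{-1/2}$, so
\[
\Lambda\psi=\frac\delta{2r}(1+|y|^2)^{-3/2}.
\]
The function $u:=v-\psi$ is at most $C\ell$ in $\R^2$. In a fixed neighborhood of $x_0$ it satisfies
\[
\Lambda u\le h-\rho+r^2\Big(c_1-c|y|^2-\frac h2(1+|y|^2)^{-3/2}\Big)\le h-\rho-c_1r^2,
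\]
provided the constant $c_1>0$ is small. Lemma \ref{local} in $B_{Ar}(x_0)$, with $A$ a large constant, gives $\rho\le h$ a.e.\ in $B_{Ar/2}(x_0)$.

On the other hand, in $B_\ell(x_0)$, Lemma \ref{zerofield} and \eqref{gammabound} give
\[
\brho\ge h+c_1r^2-C\ell,\qquad\bar g\le C\ell,\qquad\gamma_h(\bar g)\le C\ell.
\]
For small $\ell$ it follows that $N_{\bar g}(\brho-\frac12c_1r^2)>h\ge\rho$ a.e.\ in $B_\ell(x_0)$. Since $r^2$ is of order $\delta^{2/3}$, the term $C\delta^{2/3}$ in \eqref{sandwich} cannot be replaced by $o(\delta^{2/3})$.
\qed

\end{document}
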